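\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\bX}{{\bf X}}
\newcommand{\bc}{{\bf c}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mbK}{{\mathbb K}}
\newcommand{\mbH}{{\mathbb H}}
\newcommand{\mbR}{{\mathbb R}}
\newcommand{\mcU}{{\mathcal U}}
\newcommand{\mcM}{{\mathcal M}}
\newcommand{\mcO}{{\mathcal O}}
\newcommand{\mcC}{{\mathcal C}}
\newcommand{\mcR}{{\mathcal R}}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{The Minimax Risk of Function-on-Scalar Regression\\ under Arbitrary Sampling Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

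\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the minimax risk of function-on-scalar regression when the number of observations varies arbitrarily between subjects. The result is non-asymptotic and holds for every continuous kernel, all bounded predictors and an unknown sampling density. For Sobolev spaces over compact Riemannian manifolds it reduces to a closed form in the ordered sampling frequencies, which in general is governed by neither their arithmetic nor their harmonic mean. We give a necessary and sufficient condition on the kernel for the corresponding eigenvalue formula to hold. We conclude with examples, including two kernels that have the same eigenvalues and polynomially different minimax rates.
\end{abstract}

\noindent{\it Keywords:} Functional Data Analysis, Reproducing Kernel Hilbert Space, Functional Regression, Minimax Risk, Unbalanced Design.

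\section{Introduction}

Functional data are rarely sampled evenly. A longitudinal study may follow a few subjects intensively and see the rest once or twice, and an imaging study may pool scans of very different resolutions. Measurements on the same subject are dependent, so the total number of measurements overstates the available information, while the number of subjects may understate it. It is natural to ask how much each subject is worth.

For balanced designs the answer is known. With $n$ curves, $m$ points per curve and $r$ derivatives, \citet{cy} found the rate $(nm)^{-2r/(2r+1)}+n^{-1}$ for mean estimation. \citet{rsk} treated function-on-scalar regression over manifolds, with coefficients in a reproducing kernel Hilbert space (RKHS) whose eigenvalues decay like $k^{-2h}$, and with errors that need only have bounded pointwise variance. They obtained the rate $(nm)^{-2h/(2h+1)}+n^{-1}$, provided the arithmetic and harmonic means of the sampling frequencies $m_i$ are of the same order, and they pointed out that the problem is delicate otherwise.

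Later work has narrowed this gap. \citet{zw18}, building on \citet{zw16}, chose subject weights to minimize an upper bound for local linear smoothers. \citet{gs} analyze spectral estimators of the mean with general weights and prove a lower bound in terms of the arithmetic mean, which is attained in some regimes. \citet{ps} compare the usual weighting schemes for series estimators, with emphasis on bounded $m_i$. The closest result is Theorem 2 of \citet{ccv}. As part of a study of privacy constraints, it gives the rate for unequal $m_i$ up to polylogarithmic factors, for mean estimation on $[0,1]$ when the sample paths have the same H\"older smoothness as the mean. To our knowledge the rate in the model of \citet{rsk} has remained open for general $m_i$. We settle it by (1) proving matching non-asymptotic bounds for every kernel and design, (2) evaluating them in closed form for Sobolev spaces over manifolds, and (3) identifying exactly the kernels for which the resulting eigenvalue formula is valid.

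The model is
\begin{equation}\label{e:model}
Y_{ij}=\bX_i^\top\beta(u_{ij})+\vep_i(u_{ij})+\delta_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,m_i,
\end{equation}
where $\bX_i\in\mbR^P$, the locations $u_{ij}$ are random points of a compact domain $\mcU$, $\vep_i$ is a subject-level error process and $\delta_{ij}$ is measurement error. Our answer is simplest for mean estimation ($P=1$, $\bX_i=1$) when $\beta$ has $r>d/2$ derivatives on a $d$-dimensional manifold. If $m_1\ge\dots\ge m_n$, the minimax risk is of order
\begin{equation}\label{e:headline}
\Big[\min_{0\le k\le n}\Big\{k+(m_{k+1}+\dots+m_n)^{\frac{2r}{2r+d}}\Big\}\Big]^{-1}.
\end{equation}
Thus the $k$ best observed subjects count once each, and the measurements on the others count as an independent sample. One might expect \eqref{e:headline} to hold, with $h$ in place of $r/d$, for every kernel with eigenvalues $k^{-2h}$. This is false, because the eigenfunctions also matter. For a general kernel the risk is given by a concave maximization over pairs of covariance operators.

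Characterizing a minimax risk through linear estimators and Gaussian priors goes back to \citet{pinsker}. It was extended to uncertain noise covariances by \citet{jn}, and to random designs with a known law by \citet{pwx}. We use this framework. The additional work is to remove the random locations from the formula when both their density and the within-subject covariance are unknown, and then to evaluate the formula.

Section \ref{s:back} states the assumptions and Section \ref{s:est} defines two estimators. Section \ref{s:theo} contains the lower bound, the upper bounds and the interpretation of the rate. Section \ref{s:ill} works out examples. The remaining proofs are in the appendices.

\section{Background and Modeling Assumptions}\label{s:back}

\subsection{Reproducing Kernel Hilbert Spaces}

Let $\mcU$ be a compact metric space, such as a compact manifold, and let $\mu$ be a Borel probability measure with full support. Norms and inner products without a subscript refer to $L^2=L^2(\mcU,\mu)$ or its powers, and $|\cdot|$ is the Euclidean norm. Let $K$ be a continuous positive definite kernel with RKHS $\mbK$, and write $K_u=K(u,\cdot)$ and $\kappa^2=\sup_uK(u,u)$. Its Mercer expansion is
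\[
K(u,s)=\sum_{k\ge1}\tau_kv_k(u)v_k(s),\qquad \tau_1\ge\tau_2\ge\dots>0,
\]
with $v_k$ orthonormal in $L^2$. For $f\in\mbK$ we have $\|f\|_\mbK^2=\sum_k\langle f,v_k\rangle^2/\tau_k$ and $|f(u)|\le\kappa\|f\|_\mbK$.

Vector-valued functions belong to $\mbH=(L^2)^P=\mbR^P\otimes L^2$, and $\|f\|_\mbK^2=\sum_p\|f_p\|_\mbK^2$ for $f\in\mbK^P$. We write $ff^*$ for the operator $g\mapsto\langle f,g\rangle f$, $\preceq$ for the order on self-adjoint operators, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. The total number of observations is $m_+=\sum_im_i$.

\subsection{Modeling Assumptions}

Fix positive constants $\zeta,M_0,M_\vep,M_\delta$ and $q_0\le1$.

\begin{assumption}\label{a:main}
The data follow \eqref{e:model}, and the following hold.
\begin{enumerate}
\item The design, meaning the $m_i\ge1$ and the $\bX_i$, is deterministic, and $|\bX_i|\le\zeta$.
\item The $u_{ij}$ are iid with an unknown density $q\ge q_0$ with respect to $\mu$.
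\item $\beta\in\mbK^P$ and $\|\beta\|_\mbK\le M_0$.
\item The $\vep_i$ are iid, jointly measurable, centered processes with $\sup_u\Var\vep_i(u)\le M_\vep$.
\item The $\delta_{ij}$ are iid and centered, with variance at most $M_\delta$.
\item The families $\{u_{ij}\}$, $\{\vep_i\}$ and $\{\delta_{ij}\}$ are independent.
\end{enumerate}
\end{assumption}

For a given design, $\mcM$ denotes the set of all such models. The loss is $R_n=\|\hat\beta-\beta\|^2$. We also put $S=\zeta^2\kappa^2M_0^2$, which bounds $\{\bX_i^\top\beta(u)\}^2$.

This is the setting of \citet{rsk} without their conditions on the means of the $m_i$, the decay of $\tau_k$, the conditioning of the predictors, and the supremum of $q$. Two other differences affect only constants. They bound each $\|\beta_p\|_\mbK$ by $M_0$, which defines a set between our balls of radii $M_0$ and $\sqrt PM_0$. They also allow $L$ outcomes. Treating these one at a time multiplies our bound on the expected loss by $L$, and our lower bounds remain valid.

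\section{Estimation Methodology}\label{s:est}

Our first estimator applies to every kernel. It minimizes a bound on the risk given the \emph{pooled} locations, that is, after forgetting which subject each location came from. List the locations as $U_1,\dots,U_{m_+}$, with $u_{ij}=U_{\sigma(i,j)}$ for a bijection $\sigma$. For an array $\alpha=(\alpha_{it})$ of elements of $\mbH$, let $Q=Q_1+Q_2+Q_3$, where
\begin{align*}
Q_1(\alpha)&=\sup_{\|f\|_\mbK\le M_0}\Big\|f-\frac1{m_+}\sum_{i,t}\alpha_{it}\,\bX_i^\top f(U_t)\Big\|^2,\\
Q_2(\alpha)&=\max_Z\frac1{m_+^2}\sum_i\sum_{s,t}Z_{st}\langle\alpha_{is},\alpha_{it}\rangle,\\
Q_3(\alpha)&=\frac{M_\delta+M_\vep+2S}{m_+}\sum_{i,t}\frac{\|\alpha_{it}\|^2}{m_i}.
\end{align*}
Here $Z$ ranges over positive semidefinite matrices with diagonal entries at most $M_\vep$. The function $Q$ is continuous and strongly convex, so it has a unique minimizer $\hat\alpha$. Since $u\mapsto K_u$ is continuous, $\hat\alpha$ depends continuously on the $U_t$. Define
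\begin{equation}\label{e:est}
\hat\beta=\sum_{i=1}^n\frac1{m_i}\sum_{j=1}^{m_i}\hat\alpha_{i,\sigma(i,j)}Y_{ij}.
\end{equation}
By uniqueness, $\hat\beta$ does not depend on the order of the list. It uses neither $q$ nor the error covariance.

Our second estimator has a closed form. When $\sum_i\bX_i\bX_i^\top$ is invertible, define
\begin{equation}\label{e:GV}
G(t)=\sum_{i=1}^n(m_i\wedge t)\bX_i\bX_i^\top,\qquad V(t)=\tr G(t)^{-1},\qquad 0<t\le\infty.
\end{equation}
Note that $V(t)$ is nonincreasing and $tV(t)$ is nondecreasing. For an integer $N\ge1$, put $w_i=(m_i\wedge N)G(N)^{-1}\bX_i$ and
\begin{equation}\label{e:ridge}
\tilde\beta=\mathop{\rm argmin}_{f\in\mbK^P}\ \frac1{m_+}\sum_{i,j}\Big|\frac{m_+}{m_i}w_iY_{ij}-f(u_{ij})\Big|^2+\lambda\|f\|_\mbK^2.
\end{equation}
This is kernel ridge regression on rescaled responses, with no subject credited for more than $N$ observations. For mean estimation the weights are of the same order as those of \citet{zw18}, with $N$ in the role of the inverse bandwidth.

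\section{Theoretical Results}\label{s:theo}

We first define the quantity that governs the risk. Consider the following convex sets of operators, in which all sums are finite:
\begin{align*}
\mcO&=\Big\{\Omega=\sum_kf_kf_k^*:\ f_k\in\mbK^P,\ \sum_k\|f_k\|_\mbK^2\le M_0^2\Big\},\\
\mcC&=\Big\{C=\sum_k\phi_k\phi_k^*:\ \phi_k:\mcU\to\mbR\text{ measurable},\ \sup_u\sum_k\phi_k(u)^2\le M_\vep\Big\}.
\end{align*}
Set
\begin{equation}\label{e:Psi}
J_C=\sum_{i=1}^n\bX_i\bX_i^\top\otimes\Big(C+\frac{M_\delta}{m_i}I\Big)^{-1},\quad
\psi(\Omega,C)=\tr\{(I+\Omega J_C)^{-1}\Omega\},\quad
\Psi_n=\sup_{\Omega\in\mcO,\,C\in\mcC}\psi(\Omega,C).
\end{equation}
If $\Omega=FF^*$, where $F\theta=\sum_k\theta_kf_k$, then $\psi(\Omega,C)=\tr\{F(I+F^*J_CF)^{-1}F^*\}$. This is the Bayes risk for the prior $N(0,\Omega)$ in an idealized experiment, where subject $i$ is observed everywhere with Gaussian error of covariance $C$ plus white noise of intensity $M_\delta/m_i$.

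There is a dual form. For $A=(A_1,\dots,A_n)$, with each $A_i:L^2\to\mbH$ Hilbert--Schmidt, put $\bar Af=\sum_iA_i(\bX_i^\top f)$, $W(A)=\sum_i\|A_i\|_\HS^2/m_i$, and
\[
\mcR(A;\Omega,C)=\tr\{(I-\bar A)\Omega(I-\bar A)^*\}+\sum_i\tr(A_iCA_i^*)+M_\delta W(A).
\]

\begin{lemma}\label{l:dual}
We have $\psi(\Omega,C)=\min_A\mcR(A;\Omega,C)$ and $\Psi_n=\min_A\sup_{\Omega\in\mcO,C\in\mcC}\mcR(A;\Omega,C)$.
\end{lemma}

The proof is Step 1 of Appendix \ref{a:upper}. In particular, $\psi$ is concave.

\subsection{Lower Bound}

\begin{thm}\label{t:lower}
For every kernel, design, estimator and $\eta>0$,
\[
\inf_{\mcM}\Pr(R_n\le\eta\Psi_n)\le5\sqrt\eta,\qquad\text{and hence}\qquad \sup_\mcM\E R_n\ge\Psi_n/200.
\]
\end{thm}

The proof, in Appendix \ref{a:lower}, uses only $q\equiv1$ and Gaussian errors. The lower bound of \citet{rsk} uses errors that are constant in $u$, and these obscure a single direction in $L^2$. An error process that spreads its variance over the $N$ directions being estimated does more harm: it limits the worth of every subject to about $N$ observations.

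\subsection{Upper Bound}

\begin{thm}\label{t:upper}
For every kernel and design, the estimator \eqref{e:est} satisfies
\[
\sup_\mcM\E R_n\le\frac{4(M_\delta+13M_\vep+S)}{q_0M_\delta}\,\Psi_n.
\]
\end{thm}

Theorems \ref{t:lower} and \ref{t:upper} show that $\Psi_n$ is the minimax risk up to a factor depending only on $q_0$ and $(M_\vep+S)/M_\delta$. For the ridge estimator we have the following bound.

\begin{thm}\label{t:ridge}
Suppose also that $\tau_k\lesssim k^{-2h}$ for some $h>1/2$, that $q\le q_1<\infty$, and that $\sum_i\bX_i\bX_i^\top$ is invertible. For any $N\ge1$, the estimator \eqref{e:ridge} with $\lambda=N^{-2h}+NV(N)$ satisfies
\[
\Pr(\|\tilde\beta-\beta\|^2>t\lambda)\le\Lambda t^{-1/3},\qquad t>0,
\]
where $\Lambda$ depends only on $K$, $\mu$, $h$, $q_1$ and the constants in Assumption \ref{a:main}.
\end{thm}

These two theorems are proved in Appendices \ref{a:upper} and \ref{a:ridge}.

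\subsection{Interpreting the rate}\label{s:rate}

In this section $\sum_i\bX_i\bX_i^\top$ is invertible. By Lemma \ref{l:dual}, $\Psi_n$ is monotone and homogeneous of degree one in $(M_0^2,M_\vep,M_\delta)$. At the cost of constants, we therefore take $M_0=M_\vep=M_\delta=1$. For a sequence $\bc=(c_k)$ of nonnegative numbers, with $1/0=\infty$, define
\[
\rho(\bc)=\max_{N\ge1}\min\Big\{\tau_N,\sum_{k\le N}V(1/c_k)\Big\},\qquad
\rho_n=\max_{N\ge1}\min\{\tau_N,NV(N)\}.
\]
The function $\rho$ is monotone, and multiplying $\bc$ by a constant changes it by at most a constant factor.

Both definitions balance bias and variance. Indeed, if $s_N$ is nondecreasing and positive for $N\ge1$, and $s_0=0$, then $\rho=\max_{N\ge1}\min(\tau_N,s_N)$ satisfies
\begin{equation}\label{e:balance}
\rho=\min_{N\ge0}\max(\tau_{N+1},s_N).
\end{equation}
The inequality $\le$ follows from monotonicity. For $\ge$, take the largest $N$ with $s_N\le\tau_N$, or $N=0$ if there is none.

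\begin{lemma}\label{l:diag}
Let $C\in\mcC$ and $c_k=\langle v_k,Cv_k\rangle$. Then $\sup_{\Omega\in\mcO}\psi(\Omega,C)\le3\rho(\bc)$. If $C=\sum_kc_kv_kv_k^*$, then also $\sup_{\Omega\in\mcO}\psi(\Omega,C)\ge\rho(\bc)/2$.
\end{lemma}

\begin{proof}
Put $t_k=1/c_k$ and $s_N=\sum_{k\le N}V(t_k)$. We use $1/(m_i\wedge t_k)\le c_k+1/m_i\le2/(m_i\wedge t_k)$.

For the upper bound, let $w_{ik}=(m_i\wedge t_k)G(t_k)^{-1}\bX_i$ and $A_ig=\sum_{k\le N}\langle g,v_k\rangle w_{ik}v_k$. Since $\sum_iw_{ik}\bX_i^\top=I$, the operator $\bar A$ projects each coordinate onto the span of $v_1,\dots,v_N$. Hence
\[
\mcR(A;\Omega,C)\le\tau_{N+1}+\sum_{k\le N}\sum_i|w_{ik}|^2(c_k+1/m_i)\le\tau_{N+1}+2s_N.
\]
Now apply Lemma \ref{l:dual} and \eqref{e:balance}.

For the lower bound, take $\Omega=s\sum_{k\le N}G(t_k)^{-1}\otimes v_kv_k^*$ with $s=\tau_N/s_N$, which belongs to $\mcO$. The operator $J_C$ is block diagonal and its $k$th block is $\preceq G(t_k)$. Thus $\psi(\Omega,C)\ge s\,s_N/(1+s)\ge\min(\tau_N,s_N)/2$.
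\end{proof}

The quantity $\rho_n$ involves the kernel only through its eigenvalues. Call $K$ \emph{flat} if there is a $b\ge1$ such that, for every $N$, some finite family $f_1,f_2,\ldots\in\mbK$ satisfies
\begin{equation}\label{e:flat}
\sum_kf_kf_k^*\preceq I,\qquad\sum_k\|f_k\|^2\ge\frac Nb,\qquad\sup_u\sum_kf_k(u)^2\le bN,\qquad\sum_k\|f_k\|_\mbK^2\le\frac{bN}{\tau_N}.
\end{equation}
Taking $f_k=v_k$ for $k\le N$ shows that $K$ is flat whenever
\begin{equation}\label{e:deloc}
\sup_u\sum_{k\le N}v_k(u)^2\le bN\quad\text{for all }N.
\end{equation}

\begin{thm}\label{t:flat}
For every kernel and design, $\Psi_n\le6\rho_n$. There is a $\gamma>0$ such that $\Psi_n\ge\gamma\rho_n$ for all designs if and only if $K$ is flat, in which case one may take $\gamma=1/(2b^2)$.
\end{thm}

\begin{proof}
For $C\in\mcC$ we have $\sum_kc_k\le\tr C\le1$, and $V(1/c_k)\le(1+Nc_k)V(N)$ by the monotonicity properties of $V$. Hence $\sum_{k\le N}V(1/c_k)\le2NV(N)$, and Lemma \ref{l:diag} gives $\Psi_n\le6\rho_n$.

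Suppose $K$ is flat. Fix $N$ and let $\Phi\theta=\sum_k\theta_kf_k$. Take
\[
C=\frac{\Phi\Phi^*}{bN},\qquad F=\sqrt s\,G(N)^{-1/2}\otimes\Phi,\qquad s=\frac{\tau_N}{bNV(N)}.
\]
By \eqref{e:flat}, $C\in\mcC$ and $\Omega=FF^*\in\mcO$. Moreover $C+I/m_i\succeq\{1/(bN)+1/m_i\}\Phi\Phi^*$, so that $\Phi^*(C+I/m_i)^{-1}\Phi\preceq b(m_i\wedge N)I$. It follows that $F^*J_CF\preceq sbI$ and
\[
\psi(\Omega,C)\ge\frac{\tr\Omega}{1+sb}\ge\frac{\tau_N/b^2}{1+\tau_N/\{NV(N)\}}\ge\frac{\min\{\tau_N,NV(N)\}}{2b^2}.
\]

Conversely, suppose $\Psi_n\ge\gamma\rho_n$ for all designs. Fix $N$ and put $n_1=\lceil\tau_1/\tau_N\rceil$ and $n_2=Nn_1$. By compactness and the full support of $\mu$, there is an integer $m\ge N$ such that every $u$ has a neighborhood $B_u$ with $\mu(B_u)\ge1/m$ on which $\|K_s-K_u\|_\mbK^2\le1/n_1$.

Take $P=1$ and $\bX_i=1$, with $n_1$ subjects observed $m$ times and $n_2$ observed once. Then $NV(N)=1/(2n_1)$, so $\rho_n\ge\gamma'/n_1$ with $\gamma'=\min(\tau_1,1/2)$. Choose $\Omega=FF^*$ and $C$ with $\psi(\Omega,C)\ge\gamma\gamma'/(2n_1)$. Let $g_k$ be the columns of $F(I+F^*J_CF)^{-1/2}$, and put $\Sigma=\sum_kg_kg_k^*$. Then $\tr\Sigma=\psi(\Omega,C)$, $\sum_k\|g_k\|_\mbK^2\le1$ and $\Sigma\preceq J_C^{-1}$. Keeping one group of subjects at a time in $J_C$, and using $C\preceq I$, gives
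\[
\Sigma\preceq2I/n_2,\qquad\Sigma\preceq(C+I/m)/n_1.
\]
For $\chi=1_{B_u}/\mu(B_u)$ we have $\langle\chi,C\chi\rangle\le1$ and $\|\chi\|^2\le m$, so $\sum_k\langle g_k,\chi\rangle^2\le2/n_1$. The choice of $B_u$ gives $\sum_k\{g_k(u)-\langle g_k,\chi\rangle\}^2\le1/n_1$. Hence $\sum_kg_k(u)^2\le6/n_1$. The functions $f_k=\sqrt{n_2/2}\,g_k$ now satisfy \eqref{e:flat} with $b=\max\{3,\tau_1,4/(\gamma\gamma')\}$.
\end{proof}

For a flat kernel with $\tau_k\asymp k^{-2h}$, \eqref{e:balance} shows that $\Psi_n\asymp1\wedge\min_{N\ge1}\{N^{-2h}+NV(N)\}$. So the ridge estimator of Theorem \ref{t:ridge}, with the minimizing $N$, is rate optimal in probability whenever this minimum is bounded.

The bounds of \citet{rsk} follow for every kernel with $\tau_k\asymp k^{-2h}$, flat or not. Let $P$ be fixed, suppose $n^{-1}\sum_i\bX_i\bX_i^\top\succeq I/\nu$, and let $m_A$ and $m_H$ be the arithmetic and harmonic means of the $m_i$. Then
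\begin{equation}\label{e:old}
(nm_A)^{-\frac{2h}{2h+1}}+n^{-1}\lesssim\Psi_n\lesssim(nm_H)^{-\frac{2h}{2h+1}}+n^{-1}.
\end{equation}
For the left side, apply Lemma \ref{l:diag} with $C=\tau_1v_1v_1^*/\kappa^2$ and use $1/V(t)\le\zeta^2\min(m_+,nt)$. For the right side, Cauchy--Schwarz gives $(n/\nu)^2\le x^\top G(N)x\cdot\zeta^2n(1/m_H+1/N)$ for unit vectors $x$, whence $NV(N)\lesssim N/(nm_H)+1/n$.

\begin{thm}\label{t:sob}
Let $\mcU$ be a compact $d$-dimensional Riemannian manifold without boundary, or the closure of a bounded smooth domain in $\mbR^d$, and let $\mu$ be normalized volume. Suppose $\mbK=H^r(\mcU)$ with equivalent norms, where $2r>d$. Then $K$ is flat. If $m_1\ge\dots\ge m_n$, then
\[
\frac1{\Psi_n}\asymp1+\min_{|x|=1}\ \min_{0\le k\le n}\Big\{\sum_{i\le k}(x^\top\bX_i)^2+\Big(\sum_{i>k}m_i(x^\top\bX_i)^2\Big)^{\frac{2r}{2r+d}}\Big\},
\]
with constants depending only on $\mcU$, $K$ and $P$.
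\end{thm}

\begin{proof}
Put $h=r/d$. We use two standard facts, neither of which is affected by passing to an equivalent norm. The first is $\tau_k\asymp k^{-2h}$; see Theorem 4.4 of \citet{rsk} and, for domains, \citet{et}. The second is the interpolation inequality $\|f\|_\infty\lesssim\|f\|^{1-1/(2h)}\|f\|_\mbK^{1/(2h)}$. On $\mbR^d$ it follows by splitting the Fourier integral and applying Cauchy--Schwarz, and it transfers to $\mcU$ by a partition of unity or an extension operator.

Fix $u$ and let $f=\sum_{k\le N}v_k(u)v_k$. Then $\|f\|^2=f(u)$ and $\|f\|_\mbK^2\le f(u)/\tau_N$, so $f(u)^2\lesssim f(u)\tau_N^{-1/(2h)}$. This proves \eqref{e:deloc}, and therefore $\Psi_n\asymp\rho_n$.

Since $1/V(N)$ is within a factor $P$ of the smallest eigenvalue of $G(N)$,
\[
\frac1{\rho_n}\asymp\min_{N\ge1}\min_{|x|=1}\Big\{N^{2h}+\sum_i(x^\top\bX_i)^2\min(1,m_i/N)\Big\}.
\]
As the $m_i$ are ordered, the last sum equals $\min_k\{\sum_{i\le k}(x^\top\bX_i)^2+N^{-1}\sum_{i>k}m_i(x^\top\bX_i)^2\}$. Exchange the minima and use $\min_{N\ge1}(N^{2h}+s/N)\asymp1+s^{2h/(2h+1)}$ for $s\ge0$.
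\end{proof}

For mean estimation this is \eqref{e:headline}. It also locates the phase transition: the rate is $n^{-1}$ if and only if a fixed positive fraction of the subjects have $m_i\gtrsim n^{d/(2r)}$.

Finally, we consider errors that are as smooth as $\beta$, as in \citet{cy}. Let $\mcM'\subset\mcM$ consist of the models in which $\vep_i\in\mbK$ and $\kappa^2\E\|\vep_i\|_\mbK^2\le M_\vep$. The next theorem is an RKHS counterpart of the H\"older result of \citet{ccv}, without privacy constraints and with no logarithmic gap.

\begin{thm}\label{t:smooth}
For every kernel and design, the minimax risk over $\mcM'$ is of order
\[
\sup\Big\{\rho(\bc):\ c_k\ge0,\ \sum_kc_k/\tau_k\le1\Big\},
\]
with constants depending only on $\kappa$ and the constants in Assumption \ref{a:main}.
\end{thm}

\begin{proof}
Let $\mcC'\subset\mcC$ consist of the finite sums $\sum_l\phi_l\phi_l^*$ with $\kappa^2\sum_l\|\phi_l\|_\mbK^2\le M_\vep$. Theorems \ref{t:lower} and \ref{t:upper} hold with $(\mcM',\mcC')$ in place of $(\mcM,\mcC)$, after one change to the estimator. The proof of the first is identical, and the second is treated at the end of Appendix \ref{a:upper}. For $C\in\mcC'$ we have $\sum_kc_k/\tau_k\le1/\kappa^2$. Conversely, every finitely supported $\bc$ with this property gives a diagonal member of $\mcC'$. The maximum defining $\rho(\bc)$ is attained at a finite $N$, so truncating $\bc$ there loses nothing, and Lemma \ref{l:diag} completes the proof.
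\end{proof}

\section{Illustrations}\label{s:ill}

We compute the rates for mean estimation with power-law frequencies $m_i=\lceil(n/i)^a\rceil$, where $a>1$, and $\tau_k\asymp k^{-2h}$. Here $m_H\asymp1$ and $m_A\asymp n^{a-1}$. For $1\le t\le n^a$, about $nt^{-1/a}$ subjects have $m_i\ge t$, and $G(t)\asymp nt^{1-1/a}$. Thus, uniformly for bounded $c\ge0$,
\begin{equation}\label{e:pareto}
V(1/c)\asymp n^{-1}c^{1-1/a}+n^{-a}.
\end{equation}

\subsection{Flat Kernels}

Balancing $N^{-2h}$ against $NV(N)\asymp N^{1/a}/n$ gives
\[
\Psi_n\asymp n^{-2ah/(2ah+1)}.
\]
The two sides of \eqref{e:old} are $n^{-2ah/(2h+1)}+n^{-1}$ and $n^{-2h/(2h+1)}$. For every $a>1$, each of them misses the true rate by a power of $n$.

\subsection{Two Kernels with the Same Eigenvalues}

Let $\mcU=[0,1]$ with Lebesgue measure, and let $a=4$. The kernel $\pi^2(u\wedge s-us)$ has $\tau_k=k^{-2}$ and $v_k(u)=\sqrt2\sin(k\pi u)$. It is flat, so its minimax rate is $n^{-8/9}$.

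Now take consecutive intervals $E_k\subset[0,1]$ with lengths proportional to $k^{-3/2}$. Let $v_k$ be one arch of a sine on $E_k$, zero elsewhere, and normalized in $L^2$. Put $K(u,s)=\sum_kk^{-2}v_k(u)v_k(s)$. The summands have disjoint supports and suprema of order $k^{-1/2}$, so $K$ is continuous. Its eigenvalues are again $k^{-2}$.

Every $C\in\mcC$ has $c_k\le(\int|v_k|)^2\le\mu(E_k)\lesssim k^{-3/2}$. By Lemma \ref{l:diag}, \eqref{e:balance} and \eqref{e:pareto} with $N=\lceil\sqrt n\rceil$,
\[
\Psi_n\lesssim N^{-2}+n^{-1}\sum_{k\le N}k^{-9/8}+Nn^{-4}\lesssim n^{-1}.
\]
Together with \eqref{e:old}, this shows that the minimax rate is $n^{-1}$. Both kernels satisfy the assumptions of \citet{rsk}. So, once the condition on the two means is dropped, no formula in the eigenvalues and the design alone can give the minimax rate.

\subsection{Smooth Errors}

Take $a=1+1/(2h)$. By the equality case of H\"older's inequality, the maximum of $\sum_{k\le N}c_k^{1-1/a}$ subject to $\sum_kk^{2h}c_k\le1$ is $(\sum_{k\le N}k^{-1})^{1/a}$. Theorem \ref{t:smooth} and \eqref{e:pareto} then give the minimax rate $n^{-1}(\log n)^{2h/(2h+1)}$ over $\mcM'$. Over $\mcM$, a flat kernel has the rate $n^{-(2h+1)/(2h+2)}$. Unlike in balanced designs, the smoothness of the errors changes the rate, and logarithmic factors can be part of the exact answer.

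\section{Conclusions}

We have characterized the minimax risk of function-on-scalar regression for all kernels and sampling frequencies. For flat kernels, including Sobolev kernels on manifolds, a subject with $m_i$ measurements is worth $m_i\wedge N$ independent ones, where $N$ is the number of coefficients being estimated. For other kernels this formula is an upper bound that is not uniformly sharp, and the risk is given by the variational formula \eqref{e:Psi}.

Our bounds match up to constants, and we have not identified the sharp constant. The estimators use the kernel of the parameter space, so adaptation to unknown smoothness is also left open.

\appendix

\section{Proof of lower bound}\label{a:lower}

Fix a nonzero $\Omega=FF^*\in\mcO$, with $F\theta=\sum_k\theta_kf_k$, and fix $C=\Phi\Phi^*\in\mcC$, with $\Phi z=\sum_kz_k\phi_k$. Take $q\equiv1$, $\delta_{ij}\sim N(0,M_\delta)$ and $\vep_i=\Phi z_i$, where the $z_i$ are independent standard Gaussian vectors. Give $\beta$ the prior $\beta=F\theta$ with $\theta\sim N(0,I/2)$. Since $\E\|\beta\|_\mbK^2\le M_0^2/2$, the ball $\|\beta\|_\mbK\le M_0$ has prior probability at least $1/2$.

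Let $F_i$ and $\Phi_i$ be the matrices with $(j,k)$ entries $\bX_i^\top f_k(u_{ij})$ and $\phi_k(u_{ij})$. Given the locations and $\theta$, the responses of subject $i$ are $N(F_i\theta,\Phi_i\Phi_i^\top+M_\delta I)$. The posterior of $\theta$ is therefore Gaussian with covariance $(2I+\hat J)^{-1}$, where
\[
\hat J=\sum_iF_i^\top(\Phi_i\Phi_i^\top+M_\delta I)^{-1}F_i.
\]

\begin{lemma}\label{l:info}
$\E\hat J\preceq F^*J_CF$.
\end{lemma}

\begin{proof}
For a bounded operator $B$ between Hilbert spaces and $s>0$,
\[
\langle y,(BB^*+sI)^{-1}y\rangle=\min_z\{\|z\|^2+\|y-Bz\|^2/s\}.
\]
Fix $\theta$ and put $g=\bX_i^\top F\theta\in L^2$. Using the identity twice, the $i$th term of $\E\theta^\top\hat J\theta$ is
\[
\E\min_z\Big\{|z|^2+\frac1{M_\delta}\sum_j(g-\Phi z)(u_{ij})^2\Big\}
\le\min_z\Big\{|z|^2+\frac{m_i}{M_\delta}\|g-\Phi z\|^2\Big\}
=\Big\langle g,\Big(C+\frac{M_\delta}{m_i}I\Big)^{-1}g\Big\rangle.
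\]
Summing over $i$ proves the claim.
\end{proof}

Let $\hat s=\tr\{F(2I+\hat J)^{-1}F^*\}$ be the total posterior variance of $\beta$, and put $B=(F^*F)^{1/2}$. For a positive definite matrix $H$, Cauchy--Schwarz gives
\[
\frac1{\tr(FH^{-1}F^*)}=\min\{\tr(\Theta^\top H\Theta):\ \tr(B\Theta)=1\}.
\]
The left side is thus concave, nondecreasing and homogeneous of degree one in $H$. By Jensen's inequality and Lemma \ref{l:info}, $\E(1/\hat s)\le2/\psi(\Omega,C)$.

Given the data, $\hat\beta-\beta$ is Gaussian, and the eigenvalues $s_k$ of its covariance sum to $\hat s$. Whatever its mean, for $t>0$,
\[
\Pr(R_n\le t\mid\text{data})\le e^{1/2}\E\big(e^{-R_n/(2t)}\mid\text{data}\big)\le e^{1/2}\prod_k(1+s_k/t)^{-1/2}\le\sqrt{et/\hat s}.
\]
Taking expectations shows that $\Pr(R_n\le t)\le\sqrt{2et/\psi(\Omega,C)}$ under the prior. At least half of the prior mass is on models in $\mcM$, so
\[
\inf_\mcM\Pr(R_n\le t)\le\sqrt{8et/\psi(\Omega,C)}.
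\]
Put $t=\eta\Psi_n$ and let $\psi(\Omega,C)\to\Psi_n$. As $8e<25$, the first claim of Theorem \ref{t:lower} follows. The second follows by taking $\eta=1/100$. \qed

\section{Proof of upper bound}\label{a:upper}

\subsection*{Step 1: Proof of Lemma \ref{l:dual}}

Let $\Gamma_i=C+(M_\delta/m_i)I$, let $\mathcal X_if=\bX_i^\top f$, and let $\Sigma=(I+\Omega J_C)^{-1}\Omega$, which is self-adjoint and of finite rank. For $A_i^\circ=\Sigma\mathcal X_i^*\Gamma_i^{-1}$ we have $\bar A^\circ=\Sigma J_C$ and $(I-\bar A^\circ)\Omega=\Sigma$. The gradient of the convex quadratic $\mcR$ with respect to $A_i$ is $-2(I-\bar A)\Omega\mathcal X_i^*+2A_i\Gamma_i$, which vanishes at $A^\circ$. The minimum is therefore
\[
\tr\{\Sigma(I-J_C\Sigma)\}+\tr(\Sigma J_C\Sigma)=\tr\Sigma=\psi(\Omega,C).
\]

Since $M_\delta W(A^\circ)\le\psi(\Omega,C)\le\tr\Omega\le M_0^2\tau_1$, all these minimizers lie in the weakly compact convex set $\{A:M_\delta W(A)\le M_0^2\tau_1\}$. The theorem of \citet{fan} states that $\min_x\sup_yf=\sup_y\min_xf$ if $x$ ranges over a compact convex set, $y$ ranges over a convex set, and $f$ is convex and lower semicontinuous in $x$ and concave in $y$. It applies because $\mcR$ is convex and weakly lower semicontinuous in $A$ and affine in $(\Omega,C)$. This proves the lemma.

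From now on, fix an $A$ attaining the minimum in the second identity. Then $\Psi_n=\mathcal B+\mathcal D+M_\delta W$, where $W=W(A)$,
\[
\mathcal B=\sup_{\|f\|_\mbK\le M_0}\|f-\bar Af\|^2,\qquad \mathcal D=\sup_{C\in\mcC}\sum_i\tr(A_iCA_i^*).
\]

\subsection*{Step 2: The risk given the pooled locations}

We show that $\E R_n\le\E\min_\alpha Q(\alpha)$. As $\hat\beta$ does not depend on $\sigma$, we may take $\sigma$ uniformly distributed and independent of the data. Then $U=(U_1,\dots,U_{m_+})$ is an iid sample from $q$, and $U$, $\sigma$ and the errors are independent. Condition on $U$, which fixes $\alpha=\hat\alpha$. The estimator is the sum of a signal part and a noise part, and the noise part is centered given $(U,\sigma)$.

The signal part is $\sum_{i,j}g\{(i,j),\sigma(i,j)\}$, where $g\{(i,j),t\}=\alpha_{it}\bX_i^\top\beta(U_t)/m_i$. Its mean is $m_+^{-1}\sum_{i,t}\alpha_{it}\bX_i^\top\beta(U_t)$, so its squared bias is at most $Q_1(\alpha)$. Its variance is zero if $m_+=1$. Otherwise, by \citet{hoef} applied in each coordinate, the variance is $(m_+-1)^{-1}$ times the sum of squared norms of the doubly centered array $g$. Double centering is an orthogonal projection, so the variance is at most
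\[
\frac{2S}{m_+}\sum_{i,t}\frac{\|\alpha_{it}\|^2}{m_i}.
\]

The noise parts of different subjects are uncorrelated. Let $Z_{st}$ be the covariance function of the errors evaluated at $(U_s,U_t)$. This matrix is admissible in $Q_2$ and is the same for every subject. The second moment of the noise part of subject $i$ is at most
\[
\frac{M_\delta+M_\vep}{m_im_+}\sum_t\|\alpha_{it}\|^2+\frac{m_i-1}{m_im_+(m_+-1)}\sum_{s\ne t}Z_{st}\langle\alpha_{is},\alpha_{it}\rangle,
\]
where the second term is absent if $m_i=1$. Adding the terms with $s=t$ increases the last sum and makes it nonnegative. Its coefficient is at most $m_+^{-2}$, because $m_i\le m_+$. Summing the contributions gives $\E(R_n\mid U)\le Q(\hat\alpha)$.

\subsection*{Step 3: Comparison with an oracle}

Write $A_ig=\int a_i(u)g(u)\,d\mu(u)$, where $a_i:\mcU\to\mbH$ and $\int\|a_i\|^2d\mu=\|A_i\|_\HS^2$. We bound $\min Q$ by its value at $\alpha_{it}=a_i(U_t)/q(U_t)$. This array depends on the unknown $q$, but it is used only for comparison. First,
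\begin{equation}\label{e:Q3}
\E Q_3\le(M_\delta+M_\vep+2S)W/q_0.
\end{equation}

Next, the map $f\mapsto m_+^{-1}\sum_{i,t}\alpha_{it}\bX_i^\top f(U_t)$ is an average of $m_+$ iid operators from $\mbK^P$ to $\mbH$ with mean $\bar A$. The $t$th of them has Hilbert--Schmidt norm at most $\zeta\kappa\sum_i\|a_i(U_t)\|/q(U_t)$. Since $(\sum_i\|a_i\|)^2\le m_+\sum_i\|a_i\|^2/m_i$, the expected squared Hilbert--Schmidt distance of the average from $\bar A$ is at most $\zeta^2\kappa^2W/q_0$. Hence
\begin{equation}\label{e:Q1}
\E Q_1\le2\mathcal B+2SW/q_0.
\end{equation}

It remains to bound $Q_2$, where the maximizing $Z$ may depend on $U$. Put $b_t=(\alpha_{1t},\dots,\alpha_{nt})\in\mbH^n$. These vectors are iid, and
\begin{equation}\label{e:b}
\E\|b_1\|^2/m_+\le W/q_0.
\end{equation}
Let $\Gamma=\sup_{\|v\|\le1}m_+^{-1}\sum_t|\langle v,b_t\rangle|$. We claim that $Q_2\le(\pi/2)M_\vep\Gamma^2$. This is the little Grothendieck inequality, whose proof we recall. Write $Z_{st}=z_s^\top z_t$ with $|z_t|^2\le M_\vep$. The expression maximized in $Q_2$ is $m_+^{-2}\|\sum_tb_t\otimes z_t\|^2$. For some $\Theta:\mbH^n\to\mbR^{m_+}$ with $\|\Theta\|_\HS=1$, and a standard Gaussian vector $\xi$,
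\[
\Big\|\sum_tb_t\otimes z_t\Big\|=\sum_tz_t^\top\Theta b_t\le\sqrt{M_\vep}\sum_t|\Theta b_t|=\sqrt{\frac{\pi M_\vep}2}\,\E_\xi\sum_t|\langle\Theta^*\xi,b_t\rangle|\le\sqrt{\frac{\pi M_\vep}2}\,m_+\Gamma,
\]
because $\E\|\Theta^*\xi\|\le1$. This proves the claim.

Now $\Gamma\le\Gamma_0+\Delta$, where, with $a=(a_1,\dots,a_n)$,
\[
\Gamma_0=\sup_{\|v\|\le1}\int|\langle v,a\rangle|\,d\mu,\qquad
\Delta=\sup_{\|v\|\le1}\Big|\frac1{m_+}\sum_t|\langle v,b_t\rangle|-\E|\langle v,b_1\rangle|\Big|.
\]
For $\phi=\sqrt{M_\vep}\,\mathrm{sign}\langle v,a\rangle$ we have $\phi\phi^*\in\mcC$ and $\sqrt{M_\vep}\int|\langle v,a\rangle|\,d\mu=\langle v,(A_i\phi)_i\rangle$. Thus $M_\vep\Gamma_0^2\le\mathcal D$.

Let $r_t$ be independent random signs. Symmetrization, and then the contraction principle applied to $x\mapsto|x|$, each cost a factor $4$ in the second moment \citep[Lemma 6.3 and Theorem 4.12]{lt}. With \eqref{e:b} this gives
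\[
\E\Delta^2\le4\E\sup_{\|v\|\le1}\Big|\frac1{m_+}\sum_tr_t|\langle v,b_t\rangle|\Big|^2\le16\E\Big\|\frac1{m_+}\sum_tr_tb_t\Big\|^2\le\frac{16W}{q_0}.
\]
Therefore
\begin{equation}\label{e:Q2}
\E Q_2\le\pi\mathcal D+16\pi M_\vep W/q_0.
\end{equation}
Adding \eqref{e:Q3}, \eqref{e:Q1} and \eqref{e:Q2}, and using $1+16\pi<52$, yields
\[
\E R_n\le2\mathcal B+\pi\mathcal D+(M_\delta+52M_\vep+4S)W/q_0.
\]
Since $\Psi_n=\mathcal B+\mathcal D+M_\delta W$, this proves Theorem \ref{t:upper}. \qed

\subsection*{The class $\mcM'$}

Step 1 is unchanged when $\mcC'$ replaces $\mcC$. In the definition of the estimator, replace $Q_2$ by
\[
Q_2'(\alpha)=\sup_{\kappa^2\|\phi\|_\mbK^2\le M_\vep}\ \sum_i\Big\|\frac1{m_+}\sum_t\alpha_{it}\phi(U_t)\Big\|^2.
\]
In Step 2, the term that was bounded by $Q_2$ is the expectation over $\vep_1$ of $\sum_i\|m_+^{-1}\sum_t\alpha_{it}\vep_1(U_t)\|^2$. Under $\mcM'$ this is at most $Q_2'$. In Step 3, the operator $\phi\mapsto m_+^{-1}\sum_tb_t\phi(U_t)$ from $\mbK$ to $\mbH^n$ has mean $\phi\mapsto(A_i\phi)_i$. By \eqref{e:b}, its Hilbert--Schmidt variance is at most $\kappa^2W/q_0$. Hence $\E Q_2'\le2\mathcal D+2M_\vep W/q_0$, which is stronger than \eqref{e:Q2}, and the proof concludes as before.

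\section{Proof of upper bound for the ridge estimator}\label{a:ridge}

We use the operator method of \citet{cdv}, with a comparison between empirical and population operators like that of \citet{glz}. Define $T$ and $\hat T$ on $\mbK$ by
\[
\langle f,Tg\rangle_\mbK=\int fg\,q\,d\mu,\qquad\langle f,\hat Tg\rangle_\mbK=\frac1{m_+}\sum_{i,j}f(u_{ij})g(u_{ij}),
\]
and let them act coordinatewise on $\mbK^P$. Put $T_\lambda=T+\lambda I$, $\hat T_\lambda=\hat T+\lambda I$ and $\eta_i=m_i^{-1}\sum_jY_{ij}K_{u_{ij}}$. Then $\tilde\beta=\hat T_\lambda^{-1}\hat g$, where $\hat g=\sum_iw_i\eta_i$.

The eigenvalues of $T$ are at most $q_1\tau_k$, and $\lambda\ge N^{-2h}$. Hence
\[
\mathcal N:=\E\|T_\lambda^{-1/2}K_{u_{11}}\|_\mbK^2=\tr(T_\lambda^{-1}T)\le N+q_1\lambda^{-1}\sum_{k>N}\tau_k\lesssim N.
\]
Let $D$ be the operator norm of $T_\lambda^{-1/2}(T-\hat T)$. Bounding it by the Hilbert--Schmidt norm, and using $1/m_+\le\zeta^2V(N)$, gives $\E D^2\le\kappa^2\mathcal N/m_+\lesssim\lambda$.

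Since $\E\eta_i=T(\bX_i^\top\beta)$ and $\sum_iw_i\bX_i^\top=I$, we have $\E\hat g=T\beta$. Given $\vep_i$, the summands of $\eta_i$ are iid. Decomposing the variance accordingly gives
\[
\E\|T_\lambda^{-1/2}(\eta_i-\E\eta_i)\|_\mbK^2\le(S+M_\vep+M_\delta)\mathcal N/m_i+M_\vep,
\]
where we used $\|T_\lambda^{-1/2}\int\vep_i(u)K_u\,q(u)\,d\mu(u)\|_\mbK^2\le\int\vep_i^2q\,d\mu$. By independence across subjects, and because $(m_i\wedge N)(1+N/m_i)\le2N$,
\[
\E\|T_\lambda^{-1/2}(\hat g-T\beta)\|_\mbK^2\lesssim\sum_i|w_i|^2(1+N/m_i)\le2NV(N)\le2\lambda.
\]
The error $f=\tilde\beta-\beta$ solves $\hat T_\lambda f=\xi$, where $\xi=(\hat g-T\beta)+(T-\hat T)\beta-\lambda\beta$. The bounds above show that $\E\|T_\lambda^{-1/2}\xi\|_\mbK^2\lesssim\lambda$.

Put $x^2=\langle f,T_\lambda f\rangle_\mbK$ and $y^2=\langle f,\hat T_\lambda f\rangle_\mbK$. Then $\|f\|_\mbK\le y/\sqrt\lambda$, so
\[
x^2\le y^2+Dx\|f\|_\mbK\le y^2+x^2/2+D^2y^2/(2\lambda).
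\]
Thus $x^2\le(2+D^2/\lambda)y^2$. Also $y^2=\langle f,\xi\rangle_\mbK\le x\|T_\lambda^{-1/2}\xi\|_\mbK$. Since $q_0\|f\|^2\le x^2$, we obtain
\[
q_0\|f\|^2\le\lambda\,\Xi^3,\qquad\Xi=2+\lambda^{-1}D^2+\lambda^{-1}\|T_\lambda^{-1/2}\xi\|_\mbK^2.
\]
As $\E\Xi\lesssim1$, Markov's inequality proves Theorem \ref{t:ridge}. \qed

\end{document}
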